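\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assump}[theorem]{Assumption}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bV}{\mathbf{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pt}{\P_{\bT}}
\newcommand{\Et}{\E_{\bT}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}
\title[Quenched critical percolation with finite mean]{Quenched critical percolation on Galton--Watson trees with finite mean}
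\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study critical percolation on a supercritical Galton--Watson tree, assuming only that the offspring distribution has a finite mean. On almost every infinite tree: (1) the probability that the root cluster reaches generation $n$ is asymptotic to an explicit deterministic sequence times the Seneta--Heyde limit, and it is comparable to the annealed probability if and only if the Kesten--Stigum condition holds; (2) a Yaglom theorem holds in total variation; (3) the incipient infinite cluster exists. Under the Kesten--Stigum condition, every annealed limit theorem for the generation sizes from time $n$ onwards is also a quenched one, both for the conditioned cluster and for the incipient infinite cluster. The earlier results of Michelen, Archer--Vogel and Archer--Lions required finite variance or a power-law tail with exponent in $(1,2)$.
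\smallbreak\noindent
\emph{Key words and phrases:} critical percolation; branching processes; Kesten--Stigum condition; incipient infinite cluster
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\bT$ be a supercritical Galton--Watson tree with law $\bP$, offspring variable $Z$, generating function $f$ and mean $\mu$. Write $\Sc$ for the event that $\bT$ is infinite. Lyons \cite{Lyo} proved that, almost surely on $\Sc$, the critical parameter of Bernoulli percolation on $\bT$ is $p=1/\mu$. We describe the critical cluster on a typical tree under the following hypothesis, which is in force throughout.

\begin{assump}\label{assumption}
The mean satisfies $1<\mu<\infty$.
\end{assump}

Leaves are allowed, and the tail of $Z$ need not be regular. If $\mu=\infty$ then the critical parameter is $0$, so no case of interest is left out.

Let $\bT_n$ be the $n$th generation, $\bW_n=|\bT_n|/\mu^n$ and $\bW=\lim_n\bW_n$. The Kesten--Stigum theorem \cite{KS} says that if
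\begin{equation}\label{KS}
\bE[Z\log^+Z]<\infty, \tag{KS}
\end{equation}
then $\bE[\bW]=1$ and $\bW>0$ almost surely on $\Sc$, and that otherwise $\bW=0$ almost surely. A normalisation that always works is due to Seneta and Heyde \cite{Sen,Hey}. Fix $x_0\in(0,\bP(\Sc))$ and define $x_j\downarrow0$ by $f(1-x_{j+1})=1-x_j$. Then, almost surely,
\begin{equation}\label{eq:SH}
\bV_j:=x_j|\bT_j|\to\bV<\infty,\qquad\text{and}\qquad \bV>0\text{ on }\Sc .
\end{equation}

Let $\Pt$ be the \emph{quenched} law of percolation with parameter $p$ on $\bT$, and let $\P=\bE[\Pt(\cdot)]$ be the \emph{annealed} law. Let $\Cc$ be the root cluster and $Y_n$ the size of its $n$th generation.

We first recall the annealed picture. Under $\P$ the cluster is a critical Galton--Watson tree with offspring variable $\xi\sim\mathrm{Bin}(Z,p)$. Set
\[
q_n=\P(Y_n>0),\qquad \nu_n=\P(Y_n\in\cdot\mid Y_n>0).
\]
The classical limit theorems hold under the condition
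\begin{equation}\label{DA}
\xi\text{ is in the domain of attraction of a stable law of index }\alpha\in(1,2], \tag{DA}
\end{equation}
which implies \eqref{KS}. In that case $q_n$ is regularly varying with index $-1/(\alpha-1)$, and given $Y_n>0$ the variable $q_nY_n$ has a limit law with Laplace transform $1-\theta(1+\theta^{\alpha-1})^{-1/(\alpha-1)}$ \cite{Sla}. Under the same conditioning $(q_nY_{\lfloor n(1+t)\rfloor})_{t\ge0}$ converges to a continuous-state branching process (CSBP); see \cite{Li}.

For any offspring law, $\P(\cdot\mid Y_n>0)$ converges locally to the law $\P^\infty$ of Kesten's tree \cite{Kes}. This tree has an infinite spine $(v_j)_{j\geq0}$ whose vertices have independent size-biased offspring numbers, distributed as $\hat\xi$. One uniformly chosen child continues the spine, and the other children start independent critical trees. Under \eqref{DA} its rescaled generation sizes converge to a CSBP with immigration \cite{KW,Li}.

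The quenched problem was first treated by Michelen \cite{Mic}. He proved that $\Pt(Y_n>0)\sim\bW q_n$ and constructed the incipient infinite cluster (IIC) when $\bE[Z^4]<\infty$, and he obtained the limit laws of $Y_n$ when all moments are finite. Archer and Vogel \cite{AV} proved these statements, and the CSBP limit, for trees without leaves such that either $\bE[Z^2]<\infty$ or $\bP(Z>x)\sim cx^{-\alpha}$ with $\alpha\in(1,2)$. They remark that slowly varying corrections could be allowed. They also predict, without proof, an extension to trees with leaves and a process limit for the IIC. Under the same hypotheses Archer and Lions \cite{AL} found the tail of $|\Cc|$ and the scaling limit of $\Cc$ conditioned on its size or height. Ayuso Ventura and Berger \cite{AVB} studied a class of concave recursions that includes percolation. For percolation they obtain the almost sure asymptotics when the variance is finite, and the order of magnitude in probability under regularly varying bounds on the truncated second moment.

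To state our results, define the deterministic sequences
\begin{equation}\label{eq:def}
m_n=\min\{j\ge0: x_j\le q_{n-j}\},\qquad k_n=n-m_n,\qquad c_n=\frac{q_{k_n}}{\mu^{m_n}x_{m_n}} .
\end{equation}
Roughly, $m_n$ is the first generation of $\bT$ that is likely to contain a vertex with an open path up to generation $n$. We will see that $m_n=O(\log(1/q_n))=o(n)$.

\begin{theorem}\label{thm:survival}
For $\bP$-almost every $\bT$,
\[
\frac{\Pt(Y_n>0)}{c_n}\to\bV\qquad\text{and}\qquad\frac{\Pt(Y_n>0)}{\P(Y_n>0)}\to\bW .
\]
In particular, on $\Sc$ the quenched and annealed probabilities are of the same order if and only if \eqref{KS} holds.
\end{theorem}

For general $Z$ the laws $\nu_n$ need not have a scaling limit, so we compare them directly with their quenched counterparts $\nu_n^{\bT}=\Pt(Y_n\in\cdot\mid Y_n>0)$.

\begin{theorem}\label{thm:yaglom}
Almost surely on $\Sc$, we have $\|\nu^{\bT}_n-\nu_{k_n}\|_{\TV}\to0$. If \eqref{KS} holds, then also $\|\nu^{\bT}_n-\nu_{n}\|_{\TV}\to0$.
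\end{theorem}

The time shift cannot be removed in general; see Proposition \ref{prop:shift}.

The next theorem concerns the whole cluster above a low generation. Write $Y_{\ge n}=(Y_{n+i})_{i\ge0}$. By a \emph{test sequence} we mean a deterministic sequence of measurable $[0,1]$-valued functions, defined on plane trees or on integer sequences. Null sets may depend on the test sequence.

\begin{theorem}\label{thm:transfer}
There is a deterministic sequence $d_n=O(\log(1/q_n))$ such that, for all test sequences $(F_n)$ and $(H_n)$, the following hold almost surely on $\Sc$.
\begin{enumerate}[(a)]
\item With $\Pt(\cdot\mid Y_n>0)$-probability tending to $1$, exactly one vertex in generation $d_n$ of $\Cc$ has descendants in generation $n$ of $\Cc$.
\item If $\Cc^\circ$ is the subtree of $\Cc$ rooted at the leftmost such vertex, then
\[
\Et[F_n(\Cc^\circ)\mid Y_n>0]-\E[F_n(\Cc)\mid Y_{n-d_n}>0]\to0 .
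\]
\item If \eqref{KS} holds, then $\Et[H_n(Y_{\ge n})\mid Y_n>0]-\E[H_n(Y_{\ge n})\mid Y_n>0]\to0$.
\end{enumerate}
\end{theorem}

We turn to the IIC. Let $\Cc[j]$ be the cluster up to generation $j$, and let $\bV(v)$ be the limit \eqref{eq:SH} for the subtree $\bT(v)$ rooted at $v$.

\begin{theorem}\label{thm:IIC}
Almost surely on $\Sc$, the laws $\Pt(\cdot\mid Y_n>0)$ converge locally to a law $\Pt^\infty$. For a subtree $t\subset\bT$ of height $j$ with $j$th generation $t_j$,
\begin{equation}\label{eq:IIC}
\Pt^\infty(\Cc[j]=t)=\frac{\sum_{v\in t_j}\bV(v)}{\bV}\,\Pt(\Cc[j]=t).
\end{equation}
Moreover, \eqref{KS} holds if and only if, for every test sequence $(H_n)$,
\begin{equation}\label{eq:IICtransfer}
\Et^\infty[H_n(Y_{\ge n})]-\E^\infty[H_n(Y_{\ge n})]\to0\qquad\text{almost surely on }\Sc .
\end{equation}
\end{theorem}

Weak convergence on a separable metric space is determined by countably many bounded continuous functions. The last two theorems therefore have the following consequence.

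\begin{cor}\label{cor}
Assume \eqref{KS}, and let $\Phi_n$ be measurable maps from integer sequences to a separable metric space. If $\Phi_n(Y_{\ge n})$ converges in law under $\P(\cdot\mid Y_n>0)$, then almost surely on $\Sc$ it converges to the same limit under $\Pt(\cdot\mid Y_n>0)$. The same is true with $\P^\infty$ and $\Pt^\infty$ in place of the two conditioned laws.
\end{cor}

Under \eqref{DA} this gives the quenched CSBP limit, as well as the process limit for the IIC predicted in \cite{AV}. It applies equally outside \eqref{DA}, for example to the limit theorem of Nagaev and Wachtel \cite{NW} whenever \eqref{KS} holds.

Finally, our method gives a short proof of the theorem of \cite{AL} on clusters of a given size, and extends it to the full range \eqref{DA} with leaves allowed.

\begin{theorem}\label{thm:size}
Assume \eqref{DA}. Then $\Pt(|\Cc|=n)/\P(|\Cc|=n)\to\bW$ almost surely. Almost surely on $\Sc$, the cluster under $\Pt(\cdot\mid|\Cc|=n)$, rescaled as in the annealed case, converges in law to the $\alpha$-stable tree in the Gromov--Hausdorff--Prokhorov topology.
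\end{theorem}

Here \eqref{DA} cannot be replaced by \eqref{KS}. Proposition \ref{prop:local} shows that the first assertion can fail even when $\bE[Z^{1+s}]<\infty$ for some $s>0$.

Several ingredients of the proofs come from earlier work. Cutting the tree at a low generation through which a single line survives is an idea of \cite{Mic}, as is formula \eqref{eq:IIC} with $\bW$ in place of $\bV$. Interpolating along a subsequence by monotonicity is taken from \cite{AV}. Our use of size-biasing follows Lyons, Pemantle and Peres \cite{LPP}.

The survival estimates in \cite{Mic,AV} control an inclusion--exclusion error term through moments of $Z$ of order larger than one. We instead compare $\Pt$ with its conditional expectation given the first $m_n$ generations, using the Efron--Stein inequality. At this particular generation the variance is controlled by a function whose integral is $2\mu$, and the chance that two lines survive is controlled by the share of the largest family in $\bT_{m_n}$. A finite mean is enough for both. For Theorem \ref{thm:yaglom} we then reveal the rest of the tree one generation at a time, and show that the errors decay geometrically.

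We leave two questions open. We do not know whether Theorem \ref{thm:transfer}(c) holds in total variation for the entire sequence $Y_{\ge n}$. Nor do we know whether \eqref{KS} alone implies $\Pt(|\Cc|\ge n)\sim\bW\,\P(|\Cc|\ge n)$ almost surely.

\textbf{Organisation of the paper.} Section \ref{sec:notation} collects notation and preliminary estimates. Sections \ref{sec:survival}, \ref{sec:yaglom}, \ref{sec:transfer}, \ref{sec:IIC} and \ref{sec:size} prove the five theorems in the order stated. The two counterexamples are in the Appendix.

\section{Notation and set up}\label{sec:notation}

Constants $c,C\in(0,\infty)$ are deterministic and may change from line to line. Let $\Fc_j$ be generated by $\bT$ up to generation $j$, and set
\[
\P_j=\bE[\Pt(\cdot)\mid\Fc_j].
\]
Under $\P_j$, the tree $\Cc[j]$ has its quenched law, and the subtrees above its $j$th generation are independent annealed clusters. We write $Z_v$ for the number of children of $v$ in $\bT$, and $\Cc(v)$ for the open cluster of $v$ in $\bT(v)$. We set $u_n=\Pt(Y_n>0)$, and let $u_n(v)$ and $\bW(v)$ be the analogues of $u_n$ and $\bW$ for $\bT(v)$. Finally, put
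\[
\kappa_j=\mu^jx_j,\qquad a_{n,j}=q_{n-j}/\kappa_j,\qquad \overline\bV=\sup_j\bV_j<\infty .
\]
Thus $c_n=a_{n,m_n}$ and $\bW_jq_{n-j}=\bV_ja_{n,j}$.

For $0<x\le\mu$ let
\[
\rho(x)=1-\frac{1-f(1-px)}{x}=p\sum_{i\ge0}\bP(Z>i)\big(1-(1-px)^i\big).
\]
This function is increasing and concave, with $\rho(0+)=0$ and $\rho(x)\ge cx$. By the definitions of $q_k$ and $x_j$,
\begin{equation}\label{eq:rec}
q_{k+1}=q_k(1-\rho(q_k)),\qquad \kappa_j=\kappa_{j+1}(1-\rho(\mu x_{j+1})).
\end{equation}
Hence $q_k\le C/k$ and $q_{k+1}/q_k\to1$. Also $\kappa_j$ is increasing, $\kappa_{j+1}/\kappa_j\to1$ and $x_{j+1}/x_j\to p$. In particular, for every $\eps>0$,
\begin{equation}\label{eq:subexp}
q_k\le C_\eps e^{\eps i}q_{k+i}\qquad(k,i\ge0).
\end{equation}
Variances will be expressed through the non-increasing function
\begin{equation}\label{eq:g}
g(x)=\bE\big[\min(Z,1/x)^2\big],\qquad\text{which satisfies}\qquad\int_0^\infty g(x)\,dx=2\mu .
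\end{equation}
The sequence in Theorem \ref{thm:transfer} is
\[
d_n=m_n+r_n,\qquad r_n=\big\lceil2\log_\mu(1/\rho(q_{k_n}))\big\rceil .
\]

\begin{lemma}[The deterministic sequences]\label{lem:seq}
\leavevmode
\begin{enumerate}[(a)]
\item We have $m_n,k_n\to\infty$, $x_{m_n}\le q_{k_n}\le Cx_{m_n}$ and $d_n=O(\log(1/q_{k_n}))=o(k_n)$. Each $k\ge0$ equals $k_n$ for at least one and at most $C$ values of $n$. The sequence $c_n$ is non-increasing, $c_{n+1}/c_n\to1$ and $c_n\asymp\mu^{-m_n}$.
\item We have $q_{n-d_n}\sim q_{k_n}$, $a_{n,d_n}\sim c_n$ and $\sum_nx_{d_n}g(q_{k_n})<\infty$.
\item If \eqref{KS} holds, then $\kappa_j\to\kappa_\infty<\infty$, $\bV=\kappa_\infty\bW$ and $q_{k_n}\sim q_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $x_j$ and $q_k$ decrease to $0$, we have $m_{n+1}-m_n\in\{0,1\}$ and $m_n\to\infty$. Minimality gives $q_{k_n+1}<x_{m_n-1}$ when $m_n\geq1$. So $q_{k_n}\le Cx_{m_n}$, and therefore $k_n\to\infty$ and $c_n\asymp\mu^{-m_n}$. As $x_j$ decays geometrically, $k_n$ determines $m_n$, and hence $n$, up to a bounded error, and $m_n\asymp\log(1/q_{k_n})$. The bound $\rho(x)\geq cx$ gives $r_n=O(\log(1/q_{k_n}))$, and $\log(1/q_k)=o(k)$ by \eqref{eq:subexp}. Finally, $c_{n+1}/c_n$ equals either $q_{k_n+1}/q_{k_n}$ or $\kappa_{m_n}/\kappa_{m_n+1}$.

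(b) Drop the index $n$ and write $\varrho=\rho(q_k)$, so that $\varrho\to0$. By \eqref{eq:subexp}, $q_{k-r}\le C\mu^{r/4}q_k\le C\varrho^{-1/2}q_k$. Concavity then gives $\rho(q_{k-r})\le C\varrho^{1/2}$ and $\rho(\mu x_m)\le\mu\varrho$. By \eqref{eq:rec},
\[
1\ge q_k/q_{k-r}\ge1-Cr\varrho^{1/2}\to1,\qquad 1\ge\kappa_m/\kappa_{m+r}\ge1-\mu r\varrho\to1 .
\]
This proves the first two claims. For large $n$ we have $x_d\le\mu^{-r/2}x_m\le\varrho q_k=q_k-q_{k+1}$, so $x_dg(q_k)\le\int_{q_{k+1}}^{q_k}g$. The last claim follows from (a) and \eqref{eq:g}.

(c) We have $\bV_j=\kappa_j\bW_j$, and on $\Sc$ both $\bV$ and $\bW$ lie in $(0,\infty)$. So $\kappa_\infty<\infty$, and \eqref{eq:rec} gives $\sum_j\rho(x_j)<\infty$. The terms decrease, so $j\rho(x_j)\to0$. Therefore
\[
1\ge q_n/q_{k_n}\ge1-m_n\rho(q_{k_n})\ge1-Cm_n\rho(x_{m_n})\to1.\qedhere
\]
\end{proof}

\begin{lemma}[A second moment bound]\label{lem:second}
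For all $k\geq0$, $\bE[u_k^2]\le Cq_k^2g(q_k)$.
\end{lemma}

\begin{proof}
Let $s_k=\bE[u_k^2]$. Since $u_{k+1}\le\min(1,p\sum_{v\in\bT_1}u_k(v))$, we have
\[
\bE\big[u_{k+1}^2\bigm||\bT_1|=z\big]\le p^2zs_k+\min(1,z^2q_k^2).
\]
Hence $s_{k+1}\le ps_k+q_k^2g(q_k)$. As $g(q_{k+1})\ge g(q_k)$, the ratios $\theta_k=s_k/(q_k^2g(q_k))$ satisfy $\theta_{k+1}\le(q_k/q_{k+1})^2(p\theta_k+1)$. They are bounded because $p<1$ and $q_k/q_{k+1}\to1$.
\end{proof}

Each application of this lemma is combined with the following inequality, which holds for $m_n\le j\le n$ because $g$ is non-increasing:
\begin{equation}\label{eq:key}
\mu^{-2j}|\bT_j|\,q_{n-j}^2\,g(q_{n-j})\le a_{n,j}^2\,\bV_j\,x_j\,g(q_{k_n}).
\end{equation}

\begin{lemma}[Almost sure summability]\label{lem:sum}
Let $X_i\ge0$ be countably many random variables with $\bE[X_i\mid\Fc_{j_i}]\le\eps_i\bV_{j_i}$, where $j_i$ and $\eps_i$ are deterministic and $\sum_i\eps_i<\infty$. Then $\sum_iX_i<\infty$ almost surely.
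\end{lemma}

\begin{proof}
With the convention $0/0=0$, the sum $\sum_iX_i/\bV_{j_i}$ has finite mean, and $\overline\bV<\infty$.
\end{proof}

We use the Efron--Stein inequality in the following form \cite[Section 3.1]{BLM}. If $G$ is a square-integrable function of independent variables indexed by $v$, and $G_v$ does not depend on the variable with index $v$, then $\operatorname{Var}G\le\sum_v\bE[(G-G_v)^2]$. Summing over coordinates gives the same inequality for $\ell^2$-valued $G$.

\section{The survival probabilities: proof of Theorem \ref{thm:survival}}\label{sec:survival}

\subsection{Outline of strategy}
Fix $\eps>0$ and let $n_i=\min\{n:c_n\le(1+\eps)^{-i}\}$. By Lemma \ref{lem:seq}(a), $c_{n_i}\sim(1+\eps)^{-i}$, and each integer equals $m_{n_i}$ for a bounded number of indices $i$. The proof rests on two lemmas.

\begin{lemma}[Concentration]\label{lem:conc}
Almost surely, $u_n-\P_{m_n}(Y_n>0)=o(c_n)$ along the subsequence $(n_i)$.
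\end{lemma}

\begin{lemma}[Pairs of vertices]\label{lem:pairs}
Almost surely on $\Sc$, $\Et[Y_j^2]=o(\bW_j|\bT_j|)$ as $j\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:survival}]
Off $\Sc$ we have $\bV=\bW=0$ and $u_n=0$ for large $n$, so we work on $\Sc$. Write $m=m_n$ and $q=q_{k_n}$. Then $\P_m(Y_n>0)=\Et[1-(1-q)^{Y_m}]$ and $\Et[Y_m]=\bW_m$. Since $q|\bT_m|\le C\overline\bV$, Lemma \ref{lem:pairs} gives
\[
0\le q\bW_m-\P_m(Y_n>0)\le q^2\,\Et[Y_m^2]=o(q\bW_m).
\]
Now $q\bW_m=\bV_mc_n$, so Lemma \ref{lem:conc} shows that $u_{n_i}/c_{n_i}\to\bV$. Both $u_n$ and $c_n$ are non-increasing, so every limit point of $u_n/c_n$ lies in $[\bV/(1+\eps),(1+\eps)\bV]$. Letting $\eps\downarrow0$ along a sequence proves the first limit.

If \eqref{KS} holds, then $c_n\bV\sim q_n\bW$ by Lemma \ref{lem:seq}(c), which gives the second limit.

If \eqref{KS} fails, then $\bW=0$ and $\kappa_j\to\infty$. For fixed $j$, the sequence $((1-x_{j+i})^{|\bT_i|})_{i\ge0}$ is a bounded martingale with limit $\exp(-\mu^{-j}\bV)$. Hence
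\[
x_j=\bE\big[1-\exp(-\mu^{-j}\bV)\big]\le\mu^{-j}\bE[\bV],
\]
and so $\bE[\bV]=\infty$. By Fatou's lemma, $q_n/c_n=\bE[u_n/c_n]\to\infty$. Therefore $u_n/q_n\to0=\bW$.
\end{proof}

\begin{remark}
Suppose that $\bP(Z>x)\sim a/(x\log^2x)$, so that \eqref{KS} just fails. Then $\rho(x)\sim a/(\mu\log(1/x))$, and \eqref{eq:rec} gives $\log(1/q_n)\sim\sqrt{2an/\mu}$ and $\log\kappa_j\sim\frac{a}{\mu\log\mu}\log j$. Thus $m_n\asymp\sqrt n$ and $q_{k_n}\asymp q_n$, and almost surely on $\Sc$,
\[
\Pt(Y_n>0)=n^{-a/(2\mu\log\mu)+o(1)}\,\P(Y_n>0).
\]
\end{remark}

\subsection{Proof of lemmas}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
Let $n$ be large and $m=m_n$. Given $\Fc_m$, the variable $u_n$ is a function of the independent trees $(\bT(v))_{v\in\bT_m}$, with mean $\P_m(Y_n>0)$. Deleting the strict descendants of $v$ lowers $u_n$ by at most $\mu^{-m}u_{n-m}(v)$. By the Efron--Stein inequality, Lemma \ref{lem:second}, \eqref{eq:key} and $q_{k_n}\ge x_m$,
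\[
\bE\big[(u_n-\P_m(Y_n>0))^2\mid\Fc_m\big]\le\mu^{-2m}|\bT_m|\,\bE[u_{n-m}^2]\le Cc_n^2\,\bV_m\,x_mg(x_m).
\]
Since $x_j\le C(x_j-x_{j+1})$, we have $\sum_jx_jg(x_j)\le C\int_0^\infty g<\infty$. The claim follows from Lemma \ref{lem:sum}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pairs}]
Let $u\wedge v$ be the last common ancestor of $u$ and $v$. Then
\[
\Et[Y_j^2]=\sum_{u,v\in\bT_j}\mu^{-2j+|u\wedge v|}.
\]
Fix $K\ge1$, and let $M_j$ be the largest number of vertices of $\bT_j$ that descend from one vertex of $\bT_{j-K}$. Pairs with $|u\wedge v|<j-K$ contribute at most $|\bT_j|^2\mu^{-j-K}$, and the others at most $|\bT_j|M_j\mu^{-j}$. Thus
\begin{equation}\label{eq:pairs}
\Et[Y_j^2]\le\bW_j|\bT_j|\big(\mu^{-K}+M_j/|\bT_j|\big).
\end{equation}
For $\eta>0$, a union bound gives
\[
\bP(M_{j+K}>\eta/x_j\mid\Fc_j)\le\bV_j\,x_j^{-1}\,\bP(|\bT_K|>\eta/x_j).
\]
As $x_j^{-1}$ grows geometrically, $\sum_jx_j^{-1}\bP(|\bT_K|>\eta/x_j)\le C\,\bE[|\bT_K|]/\eta<\infty$. By Lemma \ref{lem:sum}, $x_jM_j\to0$ almost surely, so $M_j/|\bT_j|\to0$ on $\Sc$. Now let $K\to\infty$ in \eqref{eq:pairs}.
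\end{proof}

\section{Yaglom's limit: proof of Theorem \ref{thm:yaglom}}\label{sec:yaglom}

Throughout this section $n$ is large and $d=d_n$. For $j\le n$, let $N_j$ be the number of vertices in generation $j$ of $\Cc$ that have descendants in generation $n$ of $\Cc$. The main step is to show that the tree above generation $d$ can be averaged out.

\begin{proposition}\label{prop:telescope}
Almost surely, $\sum_{y\ge1}|\Pt(Y_n=y)-\P_d(Y_n=y)|=o(c_n)$.
\end{proposition}

\begin{proof}
For $d\le j<n$ and $l\ge1$, set
\[
\Delta_{n,j}(l)=\P_{j+1}(N_{j+1}=l)-\P_j(N_{j+1}=l).
\]
Under both $\P_j$ and $\P_{j+1}$, given $N_{j+1}=l$, the variable $Y_n$ is a sum of $l$ independent variables with law $\nu_{n-j-1}$. Also $Y_n$ has the same law under $\P_n$ and $\Pt$. Telescoping gives
\begin{equation}\label{eq:tele}
\sum_{y\ge1}|\Pt(Y_n=y)-\P_d(Y_n=y)|\le\sum_{j=d}^{n-1}\|\Delta_{n,j}\|_1 .
\end{equation}

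We first bound the $\ell^2$ norms. Given $\Fc_j$, the vector $G=(\P_{j+1}(N_{j+1}=l))_{l\ge1}$ is a function of the independent variables $(Z_v)_{v\in\bT_j}$, and $\Delta_{n,j}=G-\bE[G\mid\Fc_j]$. Let $G_v$ be obtained by setting $Z_v=0$. This changes $N_{j+1}$ only if $v\in\Cc$ and $v$ has an open path up to generation $n$. Hence
\[
\|G-G_v\|_2\le\|G-G_v\|_1\le2\mu^{-j}\min(1,Z_vq_{n-j-1})\le C\mu^{-j}\min(1,Z_vq_{n-j}).
\]
Let $\lambda=\mu^{1/8}$, so that $x_j\le\lambda^{-4(j-d)}x_d$ for large $n$. The Efron--Stein inequality and \eqref{eq:key} give
\[
\bE\big[\|\Delta_{n,j}\|_2^2\mid\Fc_j\big]\le Ca_{n,j}^2\,\bV_j\,\lambda^{-4(j-d)}x_d\,g(q_{k_n}).
\]
By Lemma \ref{lem:seq}(b), Lemma \ref{lem:sum} applies to the variables $\lambda^{2(j-d_n)}\|\Delta_{n,j}\|_2^2/a_{n,j}^2$, indexed by the pairs $(n,j)$. So almost surely there are $\delta_n\to0$ such that
\begin{equation}\label{eq:l2}
\|\Delta_{n,j}\|_2\le\delta_n\,a_{n,j}\,\lambda^{-(j-d)}\qquad(d\le j<n).
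\end{equation}

Next, Markov's inequality gives, for $K\ge1$,
\[
\sum_{l>K}|\Delta_{n,j}(l)|\le\frac{(\bW_{j+1}+\bW_j)\,q_{n-j-1}}{K}\le\frac{C\,\overline\bV a_{n,j}}{K}.
\]
Fix $L\ge1$ and take $K=L\lambda^{j-d}$. Using the Cauchy--Schwarz inequality and \eqref{eq:l2} for the terms with $l\le K$, we obtain
\[
\|\Delta_{n,j}\|_1\le a_{n,j}\,\lambda^{-(j-d)/2}\big(\delta_n\sqrt L+C\overline\bV/L\big).
\]
Since $\kappa_j$ is increasing, \eqref{eq:subexp} gives $a_{n,j}\le C\lambda^{(j-d)/4}a_{n,d}\le C\lambda^{(j-d)/4}c_n$. The right-hand side of \eqref{eq:tele} is therefore at most $Cc_n(\delta_n\sqrt L+\overline\bV/L)$. Let $n\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:yaglom}]
By Proposition \ref{prop:telescope} and Theorem \ref{thm:survival},
\[
\P_d(N_d\ge1)=\P_d(Y_n>0)=(\bV+o(1))c_n .
\]
By Lemma \ref{lem:seq}(b), $\E_d[N_d]=\bV_da_{n,d}=(\bV+o(1))c_n$ as well. Hence $\P_d(N_d\ge2)=o(c_n)$. Under $\P_d$, given $N_d=1$, the law of $Y_n$ is $\nu_{n-d}$. Using Proposition \ref{prop:telescope} again, we conclude that $\|\nu_n^\bT-\nu_{n-d}\|_\TV\to0$ on $\Sc$.

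The same reasoning under $\P$ gives, for all $j\le n$,
\begin{equation}\label{eq:annealedTV}
\|\nu_n-\nu_{n-j}\|_\TV\le\P(N_j\ge2\mid Y_n>0)\le\frac{\E[N_j]-\P(N_j\geq1)}{q_n}=\frac{q_{n-j}}{q_n}-1 .
\end{equation}
So $\|\nu_k-\nu_{k'}\|_\TV\to0$ whenever $q_k/q_{k'}\to1$. Parts (b) and (c) of Lemma \ref{lem:seq} now allow us to replace $n-d$ by $k_n$, and under \eqref{KS} by $n$.
\end{proof}

\section{The branching process: proof of Theorem \ref{thm:transfer}}\label{sec:transfer}

We keep the notation of Section \ref{sec:yaglom}. For a $[0,1]$-valued function $F$ on trees, let
\[
A_n(F)=\mu^{-d}\sum_{v\in\bT_d}\E_{\bT(v)}\big[F(\Cc);\,Y_{n-d}>0\big].
\]
This is the quenched mean of the sum of $F(\Cc(v))$ over the vertices $v$ counted by $N_d$. Given $\Fc_d$, the summands are independent and identically distributed, and the one with index $v$ is at most $u_{n-d}(v)$. By Lemma \ref{lem:second} and \eqref{eq:key},
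\begin{align*}
\bE[A_n(F)\mid\Fc_d]&=\bV_d\,a_{n,d}\,\E[F(\Cc)\mid Y_{n-d}>0],\\
\operatorname{Var}(A_n(F)\mid\Fc_d)&\le Ca_{n,d}^2\,\bV_d\,x_d\,g(q_{k_n}).
\end{align*}
Lemmas \ref{lem:seq}(b) and \ref{lem:sum} show that, for any test sequence, almost surely
\begin{equation}\label{eq:An}
A_n(F_n)/c_n-\bV\,\E[F_n(\Cc)\mid Y_{n-d}>0]\to0 .
\end{equation}

Taking $F_n=1$ gives $\Et[N_d]\sim\bV c_n$ on $\Sc$. By Theorem \ref{thm:survival}, $\Pt(N_d\ge1)=u_n\sim\bV c_n$ too. Hence $\Et[(N_d-1)^+]=o(u_n)$, which proves (a). Part (b) follows from \eqref{eq:An}, because
\[
0\le A_n(F_n)-\Et[F_n(\Cc^\circ);\,Y_n>0]\le\Et[(N_d-1)^+].
\]

For (c), take $F_n(t)=H_n(|t_{n-d}|,|t_{n-d+1}|,\dots)$. On $\{N_d=1\}$ we have $F_n(\Cc^\circ)=H_n(Y_{\ge n})$. By (a) and (b), the quenched expectation in (c) is therefore $\E[F_n(\Cc)\mid Y_{n-d}>0]+o(1)$. Under $\P$, given $N_d=1$, the tree $\Cc^\circ$ has law $\P(\cdot\mid Y_{n-d}>0)$. Under \eqref{KS}, Lemma \ref{lem:seq} and \eqref{eq:annealedTV} give $\P(N_d=1\mid Y_n>0)\to1$. So the annealed expectation in (c) has the same asymptotics. \qed

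\section{The IIC: proof of Theorem \ref{thm:IIC}}\label{sec:IIC}

\subsection{Construction}
Since $x_{j+1}/x_j\to p$, we have $\bV(v)=p\sum_w\bV(w)$, where $w$ runs over the children of $v$. On $\Sc$ we can therefore choose a random ray $(v_j)_{j\ge0}$ in $\bT$ such that $v_j=v$ with probability $\mu^{-j}\bV(v)/\bV$, for each $v\in\bT_j$. Open the edges of this ray, percolate all other edges independently, and call the resulting law $\Pt^\infty$. For $t$ as in \eqref{eq:IIC} and $v\in t_j$,
\begin{equation}\label{eq:spine}
\Pt^\infty(\Cc[j]=t,\ v_j=v)=\frac{\bV(v)}{\bV}\,\Pt(\Cc[j]=t).
\end{equation}
Summing over $v$ gives \eqref{eq:IIC}. Theorem \ref{thm:survival} applies to every subtree $\bT(v)$, and $c_{n-j}\sim c_n$ for fixed $j$. Thus
\[
\Pt(Y_n>0\mid\Cc[j]=t)=1-\prod_{v\in t_j}\big(1-u_{n-j}(v)\big)=c_n\Big(\sum_{v\in t_j}\bV(v)+o(1)\Big).
\]
Dividing by $u_n\sim\bV c_n$ and using Bayes' formula proves the local convergence.

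\subsection{Sufficiency of \eqref{KS}}
Under \eqref{KS} we may replace $\bV$ by $\bW$ in \eqref{eq:spine}. Since $\bE[\bW(v)\mid\Fc_j]=1$ for $v\in\bT_j$, we obtain
\begin{equation}\label{eq:bias}
\bE[\bW\,\Pt^\infty(\cdot)]=\P^\infty
\end{equation}
as laws of a plane tree with a spine. In this subsection we take $d=\lceil2\log_\mu n\rceil$. Let $B_n$ be the event that some vertex in generation $n$ of $\Cc$ does not descend from $v_d$.

\begin{lemma}[Early side branches die out]\label{lem:side}
We have $\P^\infty(B_n)\to0$, and $\Pt^\infty(B_n)\to0$ almost surely on $\Sc$.
\end{lemma}

\begin{proof}
Let $E_i$ be the event that some child of $v_i$ off the spine starts a tree of height at least $h_i=\lfloor\mu^{i/2}/2\rfloor$. Since $q_h\le C/h$,
\[
\sum_i\P^\infty(E_i)\le\sum_i\E\big[\min(1,C\hat\xi\mu^{-i/2})\big]\le C\big(1+\E[\log\hat\xi]\big).
\]
This is finite, because $\E[\log\hat\xi]=\E[\xi\log^+\xi]\le\bE[Z\log^+Z]$. So only finitely many $E_i$ occur.

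For large $n$, the event $B_n$ requires a side tree of height at least $n/2$ at some $v_i$ with $i<d$. Then $n>\mu^{i/2}$, so $E_i$ occurs. Each side tree is finite, so $\P^\infty(B_n\text{ infinitely often})=0$. By \eqref{eq:bias}, the same holds under $\Pt^\infty$ almost surely on $\Sc$.
\end{proof}

Let $F_n(t)=H_n(|t_{n-d}|,|t_{n-d+1}|,\dots)$ and $\zeta_n(v)=\bW(v)\,\E^\infty_{\bT(v)}[F_n(\Cc)]$, with $\zeta_n(v)=0$ if $\bW(v)=0$. Under $\Pt^\infty$, given $v_d=v$, the tree $\Cc(v)$ has law $\P^\infty_{\bT(v)}$. Under $\P^\infty$, the tree $\Cc(v_d)$ has law $\P^\infty$. By Lemma \ref{lem:side},
\[
\Et^\infty[H_n(Y_{\ge n})]=\frac{1}{\bW\mu^{d}}\sum_{v\in\bT_d}\zeta_n(v)+o(1),\qquad\E^\infty[H_n(Y_{\ge n})]=\E^\infty[F_n(\Cc)]+o(1).
\]
Given $\Fc_d$, the pairs $(\zeta_n(v),\bW(v))_{v\in\bT_d}$ are independent copies of a pair $(\zeta_n,\bW)$. Here $0\le\zeta_n\le\bW$, and $\bE[\zeta_n]=\E^\infty[F_n(\Cc)]$ by \eqref{eq:bias}. For fixed $L$, the variable
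\[
\mu^{-d}\sum_{v\in\bT_d}\zeta_n(v)\one\{\bW(v)\le L\}-\bW_d\,\bE[\zeta_n;\,\bW\le L]
\]
has second moment at most $L^2\mu^{-d}\le L^2n^{-2}$. It therefore tends to $0$ almost surely. The case $F_n=1$, together with $\mu^{-d}\sum_{v\in\bT_d}\bW(v)=\bW$, gives
\[
\mu^{-d}\sum_{v\in\bT_d}\bW(v)\one\{\bW(v)>L\}\to\bW\,\bE[\bW;\,\bW>L].
\]
So the upper limit of the absolute value of the difference in \eqref{eq:IICtransfer} is at most $2\bE[\bW;\bW>L]$. Letting $L\to\infty$ proves \eqref{eq:IICtransfer}.

\subsection{Necessity of \eqref{KS}}
This is the argument of \cite{LPP}. If \eqref{KS} fails, then $\E[\log\hat\xi]=\infty$ by Jensen's inequality. Apply the second Borel--Cantelli lemma to the offspring numbers on the spine. It shows that $Y_j>\mu^{2j}$ infinitely often, $\P^\infty$-almost surely. On the other hand, under $\Pt^\infty$ we have $Y_j\le|\bT_j|\le\mu^{2j}$ for all large $j$. Hence \eqref{eq:IICtransfer} fails when $H_n(Y_{\ge n})$ is the indicator that $Y_j>\mu^{2j}$ for some $j\ge n$. \qed

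\section{Conditioning on the size: proof of Theorem \ref{thm:size}}\label{sec:size}

Let $S_k$ be a random walk with steps distributed as $\xi-1$, and let $\pi_n=\P(|\Cc|=n)$. We use three annealed facts.
\begin{enumerate}[(i)]
\item The total size of $y\ge1$ independent annealed clusters equals $k$ with probability $\frac yk\P(S_k=-y)$ \cite{Dwa}.
\item Under \eqref{DA}, Gnedenko's local limit theorem \cite[Section 8.4]{BGT} applies, since $\xi$ takes both values $0$ and $1$. It gives $\sup_y|b_k\P(S_k=y)-\gamma(y/b_k)|\to0$, where $b_k$ is regularly varying with index $1/\alpha$ and $\gamma$ is a bounded continuous density with $\gamma(0)>0$. In particular $\pi_n\sim\gamma(0)/(nb_n)$ and $\P(|\Cc|>n)=n^{-1/\alpha+o(1)}$.
\item Under \eqref{DA} and $\P(\cdot\mid|\Cc|=n)$, the contour function rescaled in height by $b_n/n$ converges to that of the $\alpha$-stable tree \cite{Duq}. So $\Cc$, with distances multiplied by $b_n/n$ and the uniform probability measure, converges in the Gromov--Hausdorff--Prokhorov (GHP) topology.
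\end{enumerate}

In this section $d=\lceil6\log_\mu n\rceil$. Deleting the strict descendants of $v\in\bT_d$ changes $\Cc$ with probability at most $\mu^{-d}$. For any test sequence, the Efron--Stein inequality therefore gives
\[
\bE\big[(\Et[F_n(\Cc)]-\E_d[F_n(\Cc)])^2\big]\le\mu^{-d}\le n^{-6}.
\]
Since $\pi_n\ge n^{-2}$ for large $n$, the difference is $o(\pi_n)$ almost surely. The GHP space is separable, so countably many test sequences suffice. It is thus enough to prove the theorem with $\P_d$ in place of $\Pt$.

Let $R=Y_0+\dots+Y_{d-1}$. Fix $\delta\in(0,1-1/\alpha)$ and set $\mathcal G=\{R+Y_d\le n^{\delta/5}\}$.

If $|\Cc|=n$ and $R>n/2$, then one of the first $d$ generations has more than $n/(2d)$ vertices, and each of them starts a tree of size at most $n$. Hence
\[
\P(|\Cc|=n,\,R>n/2)\le d\exp\Big(-\frac{n}{2d}\,\P(|\Cc|>n)\Big)=\exp\big(-n^{1-1/\alpha+o(1)}\big).
\]
It follows that $\P_d(|\Cc|=n,\,R>n/2)=o(\pi_n)$ almost surely.

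On $\{R\le n/2\}$, facts (i) and (ii) give
\begin{equation}\label{eq:forest}
\P_d(|\Cc|=n\mid\Cc[d])=\frac{Y_d}{n-R}\,\P(S_{n-R}=-Y_d)\le CY_d\,\pi_n .
\end{equation}
Uniformly on $\mathcal G$, the left-hand side equals $(1+o(1))Y_d\pi_n$.

We claim that $\Et[Y_d;\mathcal G^c]\to0$ almost surely. On $\mathcal G^c$ we have $R+Y_d>\mu^{(d-1)\delta/30}$, and
\[
\E\big[Y_d;\,R+Y_d>\mu^{(d-1)\delta/30}\big]=\P^\infty\big(R+Y_d>\mu^{(d-1)\delta/30}\big).
\]
Take $0<s<\alpha-1$, so that $\E[\hat\xi^s]<\infty$. Conditioning on the offspring numbers along the spine and using Jensen's inequality, we get $\E^\infty[(R+Y_d)^s]\le(d+1)^s(1+d\,\E[\hat\xi^s])$. So the last display is summable in $d$, and the claim follows.

Since $\Et[Y_d]\to\bW$, we have shown that $\P_d(|\Cc|=n)=(\bW+o(1))\pi_n$. We have also shown that $\P_d(\mathcal G\mid|\Cc|=n)\to1$ on $\Sc$.

Now condition on a value of $\Cc[d]$ in $\mathcal G$ with $Y_d\geq1$, and single out one of the $Y_d$ trees above generation $d$. The other trees have at most $n^\delta$ vertices in total with probability at least $1-Y_d\,\P(|\Cc|>n^\delta/Y_d)=1-o(1)$. Therefore, uniformly, the probability that this happens and $|\Cc|=n$ is $(1+o(1))\pi_n$. These $Y_d$ events are disjoint, so together they carry a fraction $1-o(1)$ of the probability in \eqref{eq:forest}.

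On each of these events, given the other trees, the singled-out tree is an annealed cluster conditioned to have a given size $n'\in[n-2n^\delta,n]$. The rest of $\Cc$ has at most $2n^\delta=o(n/b_n)$ vertices, so it is negligible in the rescaled GHP distance. Fact (iii) completes the proof. \qed

\appendix
\section{Two counterexamples}

\begin{proposition}\label{prop:shift}
There is an offspring law with finite mean for which, almost surely, $\|\nu_n^\bT-\nu_n\|_\TV$ does not tend to $0$.
\end{proposition}

\begin{proof}
Let $D_i=2^{(i+1)!}$ and $\bP(Z=D_i)=1/(i!\,D_i)$ for $i\ge1$, and put the remaining mass at $2$. Since $Z\geq2$, we have $\rho(x)\asymp\bE[Z\min(1,Zx)]$. Hence
\[
cD_ix\le i!\,\rho(x)\le C(D_ix+1/i)\qquad(0<x\le1/D_i).
\]
By Lemma \ref{lem:seq}(a), we can choose $n=n(i)$ with $k_n=\min\{k:q_k\le1/D_i\}$. Then $D_iq_{k_n}\to1$ and $m_n\asymp(i+1)!$.

The lower bound on $\rho$ and \eqref{eq:rec} give $D_iq_{k_n+l}\le(1+cl/i!)^{-1}$ for all $l\geq0$. Taking $l=i!$ shows that $\limsup_i q_{k_n+i!}/q_{k_n}<1$. Taking $l=m_n$ shows that $D_iq_n=O(1/i)$. So $i!\,\rho(q_n)\to0$, and $q_{n+i!}/q_n\to1$.

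But $q_{k+l}/q_k$ is the integral of $y\mapsto1-(1-q_l)^y$ against $\nu_k$. Hence $\|\nu_{k_n}-\nu_n\|_\TV\not\to0$, and the claim follows from Theorem \ref{thm:yaglom}.
\end{proof}

\begin{proposition}\label{prop:local}
There is an offspring law with $\bE[Z^{1+s}]<\infty$ for all $s<1/10$ such that, with positive probability, $\limsup_n\Pt(|\Cc|=n)/\P(|\Cc|=n)=\infty$.
\end{proposition}

\begin{proof}
Let $D_1=10$ and $D_{i+1}=2^{D_i}$. With probability $D_i^{-1.1}$ let $Z$ be uniform on $\{D_i,\dots,2D_i\}$, and otherwise let $Z=2$. Fix a large $D=D_i$, and call a step of the walk $S$ \emph{big} if the underlying value of $Z$ is at least $D$. Conditioned not to be big, a step is bounded by $2\log_2D$ and has mean $-\delta$, where $\delta\asymp D^{-0.1}$. For $z\in[D,2D]$, let $I_z$ be the set of integers within $D^{0.7}$ of $pz/\delta$. Its elements are of order $D^{1.1}$.

\emph{The annealed probability.} Let $n\in I_z$. If none of the first $n$ steps is big, Hoeffding's inequality bounds the conditional probability of $\{S_n=-1\}$ by $\exp(-cD^{0.9}/\log^2D)$. A big step takes any given value with probability at most $1/(pD)$, because $\sum_{z}\P(\mathrm{Bin}(z,p)=y)=1/p$. So $\P(S_n=-1)\le C/D$, and fact (i) gives
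\begin{equation}\label{eq:window}
\P(|\Cc|\in I_z)\le CD^{0.7}D^{-1.1}D^{-1}=CD^{-1.4}.
\end{equation}

\emph{Good vertices.} Condition on the root of $\bT$ having $z\in[D,2D]$ children. Then $|\Cc|-1$ is distributed as the time at which $S$ hits $-B$, where $B\sim\mathrm{Bin}(z,p)$ is independent of $S$. With probability bounded below, none of the first $2D/\delta$ steps is big. Given this, Kolmogorov's inequality shows that with probability $1-o(1)$ we have $|B-pz|\le D^{0.56}$ and $|S_k+k\delta|\le D^{0.56}$ for all $k\le2D/\delta$. In that case $|\Cc|=pz/\delta+O(D^{0.66})$.

Call $v$ \emph{good} if $Z_v\in[D,2D]$ and $|\Cc(v)|$ is within $D^{0.7}/2$ of $pZ_v/\delta$ with $\Pt$-probability at least $c_1$. By the previous paragraph, for a small enough constant $c_1$, a given vertex is good with probability at least $c_1D^{-1.1}$. Let $j=\lceil1.1\log_\mu D\rceil$. Since $\bW>0$ almost surely, $\bT_j$ contains a good vertex with probability bounded below.

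\emph{The rest of the cluster.} Call $v\in\bT_j$ \emph{spoilt} if $Z_v\in[D,2D]$ and
\[
\Pt\big(|\Cc\setminus\Cc(v)|>D^{0.7}/2\bigm|v\in\Cc\big)>1/2 .
\]
By Markov's inequality and size-biasing, the expected number of spoilt vertices is at most
\[
2\mu^jD^{-1.1}\,\P^\infty\big(|\Cc\setminus\Cc(v_j)|>D^{0.7}/2\big)\le Cj\big(\P(\hat\xi>D^{0.1})+D^{0.1}\,\P(|\Cc|>D^{0.5})\big).
\]
This tends to $0$. Indeed, $\hat\xi$ has a finite moment of positive order, and $\P(|\Cc|>x)\le\inf_h(q_h+h/x)\le Cx^{-1/2}$.

So with probability bounded below, $\bT_j$ contains a vertex $v$ that is good and not spoilt. Given $v\in\Cc$, the sets $\Cc(v)$ and $\Cc\setminus\Cc(v)$ are independent under $\Pt$. Hence
\[
\Pt(|\Cc|\in I_{Z_v})\ge\mu^{-j}c_1/2\ge cD^{-1.1}.
\]
Comparing with \eqref{eq:window}, we find $n\in I_{Z_v}$ with $\Pt(|\Cc|=n)\ge cD^{0.3}\pi_n$. By the reverse Fatou lemma, this happens for infinitely many $i$ with positive probability.
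\end{proof}

\end{document}
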